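# Universal Covertness for Unknown Covers with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an encoder that observes $N$ symbols of a stationary ergodic cover source with unknown distribution. It must hide a message in a sequence of length $m\le N$ whose law is within Kullback–Leibler divergence $\delta$ of the cover. The main result is the capacity of this problem for every prescribed rate $\Delta(k)$ at which the order-$k$ conditional entropy of the cover approaches its entropy rate $H$. To first order in $m$, the optimal payload is
$$\min\Big\{mH,\ \log N+\frac{\delta H}{\Delta(\log N/H)}\Big\}.$$
A seed of logarithmic length suffices, and no longer seed helps. If $\Delta(k)=2^{-\sigma k}$ and $N=m$, the capacity is $H$ for $H<\sigma$ and zero for $H>\sigma$. If only ergodicity is assumed and $N\ge 2m$, selecting a window of the sample is asymptotically optimal. The result also gives the optimal ratio of output length to input length for hiding an unknown memoryless source in an unknown cover.

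## I. Introduction

We consider the problem of encoding a message into a sequence $\widehat Y^m$ that resembles the output of a cover source $P$. The adversary knows $P$. The encoder only has a sample $Y^N$ of $P$, and the decoder only has $\widehat Y^m$ and a seed shared with the encoder.

Chou, Bloch, and Yener [1] showed that a memoryless source $X$ with unknown distribution can be hidden in a *known memoryless* cover $Y$ at the optimal length ratio $H(X)/H(Y)$, with a logarithmic seed. They set aside the estimation of the cover by assuming that enough samples are available. For covers with memory, we determine how many samples are enough and what rate remains possible with fewer. Earlier work relates to this question as follows.

- Cachin [2] treats unknown memoryless covers under normalized divergence. Ryabko and Ryabko [3] achieve the entropy rate with perfect security for unknown Markov covers of bounded order. Our results allow infinite memory and use unnormalized divergence.
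- Ryabko and Ryabko also ask whether such systems exist for every stationary cover. Their negative result concerns perfect security and an unstructured distribution chosen anew for each length. Dedić et al. [4] prove that, for covers with random supports, the number of samples must be exponential in the rate. We use their idea that an unobserved string may lie outside the support. Our converse produces a *single stationary ergodic cover with prescribed memory decay*, and matches achievability.
- The square-root law for Markov covers [5] concerns embedding by independent modifications. We allow arbitrary encoders. Depending on the memory, the optimal payload can be linear in $m$ or far below $\sqrt m$.
- Drawing from the type class of a training sequence is the basic tool of universal simulation for parametric and Markov families [6], [7], and is also used in [3]. We apply it at the growing order $\log N/H$, a scale familiar from the estimation of block distributions [8], [9]. Decoding by hashing follows [10].

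Our scheme has two steps. Step 1 copies a random window of the sample, which carries about $\log N$ bits. Step 2 continues this window by resampling within a Markov type class of order $k\approx\log N/H$. A telescoping identity shows that each resampled symbol costs at most $\Delta(k)$ in divergence, with no term for estimation error, while it carries $H$ bits. The converse forbids a small random set of words slightly longer than $k$, and counts the outputs that use few unobserved words.

Section II states the problem and Section III the main results. Sections IV and V prove achievability and the converse. Section VI gives a polynomial-time scheme for $N=m$, and Section VII concludes.

## II. Problem statement

### A. Notation and basic facts

Logarithms are in base 2. We write $[a,b]$ for an interval of integers, $[q]=[1,q]$, $y_i^j=(y_i,\dots,y_j)$, and $y^j=y_1^j$. Variational distance is half the $\ell_1$ distance, $\mathbb D$ is the divergence, and $H_b$ is the binary entropy. By data processing, for any event $\mathcal A$,
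$$\mathbb D(p\|p')\ge p(\mathcal A)\log\frac1{p'(\mathcal A)}-H_b(p(\mathcal A)).\tag{1}$$

A *cover* is a stationary ergodic process on a finite alphabet $\mathcal Y$. For a stationary process with law $P$, let $P^m$ be the law of $Y^m$, and define
$$H_k(P)=H(Y_{k+1}|Y^k),\qquad H(P)=\lim_k H_k(P),\qquad \Delta_P(k)=H_k(P)-H(P).$$
By the chain rule, any $v$ symbols of the process have joint entropy at least $vH(P)$, even conditionally on symbols that precede them. We refer to the Shannon–McMillan theorem as the AEP. We also use the existence of strong extractors.

**Lemma 1** ([11, Ch. 6]). *There is a constant $c$ with the following property. For all $m,B$ and $\zeta\in(0,1/2)$, there is a function $\mathrm{Ext}(y^m,u)\in\{0,1\}^B$, with a seed $u$ of $O(\log(m/\zeta))$ bits, such that $(\mathrm{Ext}(Y^m,U),U)$ is within variational distance $\zeta$ of uniform whenever $U$ is uniform and independent of $Y^m$, and $Y^m$ has min-entropy at least $B+2\log(1/\zeta)+c$.*

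### B. Model for universal covertness with an unknown cover

Fix sample lengths $N=N_m\ge m$ and a divergence budget $\delta\in[0,\infty)$.

**Definition 1.** A code of length $m$ and payload $B$ consists of

- a seed $U$ shared by the encoder and the decoder;
- a stochastic encoder that maps $(S,Y^N,U)$ to $\widehat Y^m\in\mathcal Y^m$, where the message $S$ is uniform on $\{0,1\}^B$;
- a decoder that maps $(\widehat Y^m,U)$ to an estimate $\widehat S$.

The variables $S$, $U$, and $Y^N\sim P^N$ are independent. We write $P_e=\mathbb P[\widehat S\ne S]$, and $\widehat P^m$ for the law of $\widehat Y^m$.

A *profile* is a positive nonincreasing sequence $\Delta(k)\to0$, extended by $\Delta(x)=\Delta(\lfloor x\rfloor)$. For an open interval $I$, let $\mathcal S(\Delta,I)$ be the set of covers with $H(P)\in I$ and $\Delta_P(k)\le\Delta(k)$ for all large $k$. It contains every ergodic Markov chain, of any order, with entropy rate in $I$.

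**Definition 2.** Let $0<H<\log|\mathcal Y|$. A payload sequence $(B_m)$ is *$\delta$-achievable at $H$* if there is an open interval $I\ni H$ such that, for every $\epsilon>0$, some sequence of codes with these payloads satisfies
$$\limsup_{m\to\infty}P_e\le\epsilon,\qquad \limsup_{m\to\infty}\mathbb D(P^m\|\widehat P^m)\le\delta\tag{2}$$
for every $P\in\mathcal S(\Delta,I)$. The capacity $C_\delta(H)$ is the supremum of the rates $R$ for which $(\lfloor mR\rfloor)$ is $\delta$-achievable at $H$.

**Remark 1.** The order of the arguments in (2) is that of [2]. The opposite order, used in [1], gives an infinite value as soon as the encoder can output an impossible word. As in [1], there is no distortion constraint.

## III. Covertness for covers with unknown distribution

Define
$$\lambda(h)=\limsup_{m\to\infty}m\,\Delta\Big(\frac{\log N}{h}\Big),\qquad\theta(h)=\frac{\delta}{\lambda(h)},$$
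with $\theta(h)=\infty$ whenever $\lambda(h)=0$, even if $\delta=0$. The function $\theta$ is nonincreasing with values in $[0,\infty]$, so it is continuous outside a countable set.

**Theorem 1.** *Let $\Delta$ be any profile and assume that $(\log N)/m\to\rho\in[0,\infty]$. If $\theta$ is continuous at $H$, then*
$$C_\delta(H)=\min\{H,\ \rho+\theta(H)H\}.$$
*Every smaller rate is achievable with a seed of $O(\log m)$ bits.*

**Corollary 1** (Exponential memory). *Let $\Delta(k)=2^{-\sigma k}$ and $\log N\sim\gamma\log m$. For every $\delta\ge0$,*
$$C_\delta(H)=\begin{cases}H&\text{if }H<\gamma\sigma,\\0&\text{if }H>\gamma\sigma.\end{cases}$$
*In the second case, the payload $m^\beta$ is not $\delta$-achievable if $\beta>(1+\gamma)\sigma/(\sigma+H)$. It is $0$-achievable if $\beta<\gamma\sigma/H$ and $N\ge2m$.*

A larger entropy rate can therefore destroy the capacity, because it shortens the contexts that recur in the sample. For $N=m$ and $H>3\sigma$, not even $\sqrt m$ bits can be hidden.

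**Corollary 2** (Power-law memory). *Let $\Delta(k)=k^{-a}$, $a>0$, $\delta>0$, and $N\ge2m$. Up to constant factors, the largest $\delta$-achievable payload is $\min\{m,(\log N)^{\max(a,1)}\}$. If $a>1$ and $(\log N)^a/m\to c\in(0,\infty)$, then $C_\delta(H)=\min\{H,\delta cH^{1-a}\}$.*

**Corollary 3** (Ergodic covers). *Let $N\ge2m$, and replace $\mathcal S(\Delta,I)$ by the set of all covers with entropy rate in $I$. For every $\zeta\in(0,1)$, the payload $(1-\zeta)\min\{\log N,mH\}$ is $0$-achievable, and $(1+\zeta)\min\{\log N,mH\}$ is not $\delta$-achievable for any $\delta$.*

Now replace the uniform message by $n=\lfloor\omega m\rfloor$ symbols of a memoryless source $(\mathcal X,p_X)$, as in [1]. The optimal ratio $m/n$ becomes $H(X)/C_\delta(H)$.

**Theorem 2.** *Assume the hypotheses of Theorem 1. If $\omega H_0<C_\delta(H)$, the requirements of Definition 2 can be met simultaneously for all $p_X$ with $H(X)\le H_0$, with a seed of $O(\log m)$ bits. If $\omega H(X)>C_\delta(H)$, they cannot be met even when $p_X$ is known.*

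*Proof.* All results of this section are derived in Appendix A from Propositions 1 and 2 below. ∎

## IV. Achievability

### A. Method of types

The *order-$k$ class* of a word is the set of words of the same length that have the same first $k$ symbols and the same number of occurrences of each $(k+1)$-word. The next two lemmas are proved in Appendix B.

**Lemma 2.** *Let $P$ be a cover with $H(P)<h'$. If $k\to\infty$ and $2^{kh'}\le2n$, the order-$k$ class $T$ of $Y^n$ satisfies $H(T)=o(n)$.*

**Lemma 3.** *Let $P$ be a cover with $H(P)>h$. Let $n\to\infty$, $Z\sim P^n$, and $I(Z;F)=o(n)$. If $\mathcal L(F)$ is a list of at most $2^{nh}$ words, then $\mathbb P[Z\in\mathcal L(F)]\to0$.*

### B. Coding scheme

Fix $0<R<h<h'$ and $\epsilon\in(0,1]$. Let $k\to\infty$ and $r\ge1$ be integers, depending on $m$, such that
$$k+r\le m,\qquad 2^{kh'}\le N-m+r.\tag{3}$$

*1) Preliminary definitions.* Set $\Lambda=k+r$, $\alpha=(h-R)/4$, $u=m-r$, and $M=\lfloor(N-u)/r\rfloor$. Then $Mr\ge2^{kh'-1}$. Let $t_j=u+(j-1)r$, and define the contexts and continuations
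$$C_j=Y_{t_j-k+1}^{t_j},\qquad Z_j=Y_{t_j+1}^{t_j+r},\qquad j\in[M].$$
For $j\in[M+1]$, let $T_j$ be the order-$k$ class of $Y_{t_j-k+1}^{t_{M+1}}$. For $j\in[M]$, let $W_j$ be the law of symbols $k+1,\dots,k+r$ of a uniform element of $T_j$. Define
$$\mathcal G_j=\{z\in\mathcal Y^r:W_j(z)\le2^{-rh+\alpha\Lambda}\},\qquad g_j=W_j(\mathcal G_j),$$
$$W'_j=\epsilon W_j+(1-\epsilon)W_j(\cdot\,|\,\mathcal G_j),$$
with $W_j'=W_j$ if $g_j=0$.

*2) Encoder and decoder.* The desired law of the output given $Y^N$ is that of
$$\widehat Y^m=\big(Y_{t_J-u+1}^{t_J},\ \widehat Z\big),\qquad J\text{ uniform on }[M],\qquad\widehat Z\sim W'_J.\tag{4}$$
The decoder outputs $\mathrm{Ext}(\widehat Y^m,U)$, where Lemma 1 is applied with $B=\lfloor\Lambda R\rfloor$ and $\zeta=1/\Lambda$.

For each value of $(Y^N,U)$, couple the law (4) with a uniform message so that the probability of $\mathrm{Ext}(\widehat Y^m,U)=S$ is maximal. The encoder draws $\widehat Y^m$ from this coupling conditionally on the actual message. The output then has exactly the law (4), whatever the seed.

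### C. Result

**Proposition 1.** *The scheme has payload $\lfloor(k+r)R\rfloor$ and a seed of $O(\log m)$ bits. It satisfies (2) for every cover with $h<H(P)<h'$ and $\limsup r\Delta_P(k)\le\delta$. If $\delta=0$, the scheme with $\epsilon=1$ has $P_e\to0$.*

### D. Proof of Proposition 1

Let $F_j=(Y^{t_j},T_j)$ and $H=H(P)$.

**Lemma 4.** *For every stationary $P$, and without the second condition in (3),*
$$\frac1M\sum_{j=1}^M\mathbb E\,\mathbb D(P_{Z_j|F_j}\|W_j)\le r\Delta_P(k),\tag{5}$$
$$\sum_{j=1}^MH(Z_j|F_j)\ge MrH-H(T_1).\tag{6}$$

*Proof.* Deleting the first $r$ symbols maps the elements of $T_j$ that begin with $(C_j,Z_j)$ bijectively onto $T_{j+1}$. Hence $W_j(Z_j)=|T_{j+1}|/|T_j|$, where $|T_{M+1}|=1$. Moreover, $(F_j,Z_j)$ and $F_{j+1}$ determine each other. By the chain rule,
$$\sum_jH(Z_j|F_j)=H(Z_1^M|Y^u,T_1)=H(Z_1^M|Y^u)-H(T_1|Y^u),$$
which gives (6). The sum in (5) therefore equals
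$$\mathbb E\log|T_1|+H(T_1|Y^u)-H(Z_1^M|Y^u).\tag{7}$$

Let $\nu$ be the probability of $Z_1^M$ given $Y^u$ under the order-$k$ transition probabilities of $P$. It is constant on each class, so $T_1\mapsto|T_1|\nu$ is a distribution on classes for each $Y^u$. Thus
$$H(T_1|Y^u)\le-\mathbb E\log(|T_1|\nu)=MrH_k(P)-\mathbb E\log|T_1|.$$
It follows that (7) is at most $MrH_k(P)-MrH$. ∎

Call a $k$-word *rare* if its relative frequency among $C_1,\dots,C_M$ is at most $2^{-kh+\alpha\Lambda}$.

**Lemma 5.** *With probability tending to one, $Z_J\in\mathcal G_J$, $C_J$ is rare, and $g_J\ge2^{-\alpha\Lambda}$. If $\delta=0$, then $g_J\to1$ in probability.*

*Proof.* See Appendix B. ∎

*1) Covertness.* If $\widehat Z$ is replaced by $Z_J$ in (4), the output has law $P^m$ by stationarity. We have $W'_j\ge W_j$ on $\mathcal G_j$ and $W_j'\ge\epsilon W_j$ everywhere. Data processing, (5), and Lemma 5 give
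$$\mathbb D(P^m\|\widehat P^m)\le r\Delta_P(k)+\mathbb P[Z_J\notin\mathcal G_J]\log\frac1\epsilon\le\delta+o(1).\tag{8}$$

*2) Reliability.* Let $\mathcal E$ be the event that $C_J$ is rare, $g_J\ge2^{-\alpha\Lambda}$, and $\widehat Z\in\mathcal G_J$. By Lemma 5, $\mathbb P[\mathcal E^c]\le\epsilon+o(1)$, and $\mathbb P[\mathcal E^c]\to0$ if $\delta=0$. The output determines $C_J$ and $\widehat Z$, and $W'_j\le W_j/g_j$. Hence, for all $y^m$,
$$\mathbb P[\widehat Y^m=y^m,\mathcal E\,|\,Y^N]\le2^{-kh+\alpha\Lambda}\,2^{-rh+\alpha\Lambda}\,2^{\alpha\Lambda}=2^{-\Lambda(R+\alpha)}.$$
For large $m$, Lemma 1 applies to the law of $\widehat Y^m$ given $Y^N$ and $\mathcal E$ whenever $\mathbb P[\mathcal E|Y^N]\ge1/\Lambda$. The conditional error probability is then at most $\mathbb P[\mathcal E^c|Y^N]+1/\Lambda$. This bound is trivial in the remaining case, so $P_e\le\mathbb P[\mathcal E^c]+1/\Lambda$. ∎

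## V. Converse

### A. Result

**Proposition 2.** *Let $0<h<h'<\log|\mathcal Y|$. There is a constant $c_0$ such that the following holds. Let $\Delta$ be a profile, $d>0$, and $L=L_m\in[m]$, and define*
$$\kappa=\frac{\log(NL)}h,\qquad K=\frac d{\Delta(\kappa)}.$$
*Suppose that a sequence of codes, with arbitrary seeds, satisfies*
$$B_m\ge\frac{h'}h\log N+h'K+c_0\Big[\frac K\kappa\log\Big(2+\frac mK\Big)+\frac mL\Big]\tag{9}$$
*for infinitely many $m$. Then there are a cover $P\in\mathcal S(\Delta,(h,h'))$ and sets $\mathcal A_m\subset\mathcal Y^m$ such that, along a subsequence,*
$$P^m(\mathcal A_m)\to1,\qquad\limsup\mathbb P[\widehat Y^m\in\mathcal A_m,\ \widehat S=S]\le2^{-d}.\tag{10}$$

The rest of this section proves Proposition 2. All limits are taken along the lengths that satisfy (9).

### B. A family of covers

Choose $\eta\in(0,1/4)$ small, and then integers $b\ge2$ and $q\ge1/\eta$ large, so that $bh\ge4$ and
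$$(1+\eta)^2h<\frac{\log(q-1)}b,\qquad h'':=\frac{\log q}{(1-2\eta)^2b}<h'.\tag{11}$$

Let $c=\lceil\sqrt b\rceil$ and name two symbols of $\mathcal Y$ as $0$ and $1$. Consider the blocks in $\mathcal Y^b$ that start with $0^c$ and have a $1$ in positions $c+1,2c+1,\dots$ and $b$. There are $|\mathcal Y|^{b-O(\sqrt b)}\ge q$ of them for large $b$, and we identify $q$ of them with the *letters* of $[q]$. In a concatenation of these blocks, $0^c$ occurs only at block starts. Any $2b$ consecutive symbols therefore reveal the block boundaries.

For a stationary process $Q$ on $[q]$, let $\Phi(Q)$ be the process on $\mathcal Y$ obtained by concatenating its blocks with a uniform phase. It is ergodic if $Q$ is. Since the phase is known from the past, summing conditional entropies over the $b$ positions of a block gives
$$H(\Phi(Q))=\frac{H(Q)}b,\qquad\Delta_{\Phi(Q)}(i)\le\frac1b\Delta_Q(\lfloor i/b\rfloor-1)\quad\text{for }i\ge2b.\tag{12}$$

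A *table of order $\ell$* is a map $\tau:[q]^\ell\to[q]\cup\{*\}$. A word $w$ is *marked* if $\tau(w)\ne*$. The table is *$\zeta$-sparse* if, among any $v$ consecutive $\ell$-subwords of any word, at most $\zeta v+q^\ell$ are marked.

Tables $\tau_1,\dots,\tau_j$ of increasing orders define a Markov chain on $[q]$. At each time, the first table whose current context is marked bans the letter that it specifies. The next letter is uniform among the letters not banned. At most one letter is banned, so
$$\text{every letter has conditional probability at most }1/(q-1).\tag{13}$$
Two copies of the chain with arbitrary pasts can be coupled to emit the same letter with probability at least $(q-2)/(q-1)\ge1/2$. If the largest order is $\ell$, they have therefore merged by time $t$ except with probability
$$(1-2^{-\ell})^{\lfloor t/\ell\rfloor}.\tag{14}$$
The stationary law $Q$ is thus unique and ergodic. We call $Q$ *admissible* if each $\tau_i$ is $\eta2^{-i}$-sparse and
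$$\Delta_Q(i)<b\,\Delta(b(i+2))\quad\text{for all }i\ge0.\tag{15}$$
The uniform memoryless process $Q_0$, which has no tables, is admissible.

Define
$$n=3N,\qquad\mu=\lfloor m/b\rfloor-1,\qquad k=\Big\lceil\frac{(1+\eta)\log(nL)}{\log(q-1)}\Big\rceil,\qquad\ell=\lceil(1+\eta)k\rceil,$$
$$p=\frac{(1-\eta)b\,\Delta(\kappa)}{\log\frac q{q-1}},\qquad K_0=\frac K{(1-2\eta)^2b}+\frac{2m}L.$$
Then $p\to0$, $K_0\to\infty$, and $\ell-k=\Theta(\kappa)$. By (11), $b(\ell+1)\le\kappa$ for large $m$.

Call $y^m$ *well formed* if it is a subword of a concatenation of blocks. Its first $\mu$ complete blocks then form a word $s\in[q]^\mu$. At most $b|\mathcal Y|^{2b}$ words $y^m$ give the same $s$.

Suppose first that $\mu\le\ell+K_0$ for infinitely many $m$. For these $m$, since $\log L=o(\mu)$,
$$(1-o(1))\,\mu\log q\le\frac{h''}h\log N+h''K+\frac{2m}L\log q.$$
For $c_0$ large, there are then $o(2^{B_m})$ well-formed words. Hence (10) holds with $P=\Phi(Q_0)$ and $\mathcal A_m$ the set of these words. From now on we assume $\mu>\ell+K_0$, which implies $p=\Omega(1/m)$.

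### C. Adding one random table

Fix an admissible $Q$ with $j-1$ tables. Add a table $\tau$ of order $\ell$ with independent entries. Each entry equals $*$ with probability $1-p$ and any given letter with probability $p/q$. Let $Q'$ be the resulting stationary chain, and let $\pi$ be the $Q'$-probability that the current context is marked by $\tau$.

The *run* $V^n$ consists of $\ell$ independent uniform letters followed by $n-\ell$ steps of the new chain. We have $\ell\le\kappa/b\le\frac12\log N$. By (14), for every $\tau$, the last $N$ letters of the run are within variational distance $o(1/N)$ of stationarity. At that cost, we may assume that $Y^N$ is read from these letters with a uniform phase.

**Lemma 6.** *With probability tending to one, $\tau$ is $\eta2^{-j}$-sparse and $\pi<p/(1-\eta)$. For any choice of such tables, $Q'$ is admissible for large $m$, and its finite marginals converge to those of $Q$.*

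*Proof.* See Appendix C. ∎

For $s\in[q]^\mu$, a position $t$ is a *repeat* if $s_{t-k+1}^t$ also ends at an earlier position of $s$. Call $s$ *regular* if it has at most $m/L$ repeats. Define
$$\mathcal D(s)=\{t\in[\ell+1,\mu]:\ s_{t-\ell}^t\text{ contains a }(k+1)\text{-word that is absent from }V^n\}.$$
Each occurrence of an absent word contributes $\ell-k+1$ consecutive positions, up to truncation at the ends. Hence every maximal interval of $\mathcal D(s)$ that contains neither $\ell+1$ nor $\mu$ has more than $\ell-k$ elements.

The next two lemmas show that words with large $\mathcal D(s)$ risk detection, and that words with small $\mathcal D(s)$ are few.

**Lemma 7.** *For large $m$, the following holds for every value of the run and every regular $s$ with $|\mathcal D(s)|>K_0$. Conditionally on the run, the probability that no letter $s_t$ with $t>\ell$ is banned is at most $2^{-d}$.*

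*Proof.* The set $\mathcal D=\mathcal D(s)$ consists of at most $|\mathcal D|/(\ell-k)+2$ intervals. By sparsity, the number of its positions whose context is marked by a table of $Q$ is at most
$$\eta|\mathcal D|+O\big(|\mathcal D|/(\ell-k)+1\big)\le2\eta|\mathcal D|,$$
where the implied constant depends only on $Q$. Discard these positions and the repeats. At least $(1-2\eta)K_0-m/L\ge K/((1-\eta)^2b)$ positions remain. Their words $s_{t-\ell}^t$ are distinct and absent from the run.

The likelihood of the run is a product of factors that each depend on one entry $\tau(w)$. The entries therefore remain independent given the run. If $wz$ is absent from the run, the value $\tau(w)=z$ maximizes the factor of $w$, because each observed letter governed by this entry then has probability $1/(q-1)$. Hence $\mathbb P[\tau(w)=z\,|\,V^n]\ge p/q$.

Let $e_w$ be the number of remaining words with context $w$. The probability of no ban is at most
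$$\prod_w\Big(1-\frac{e_wp}q\Big)\le\exp\Big(-\frac{pK}{q(1-\eta)^2b}\Big)\le2^{-K\Delta(\kappa)}=2^{-d},$$
where we used $\ln\frac q{q-1}\le\frac1{q-1}$ and $\frac{q-1}q\ge1-\eta$. ∎

**Lemma 8.** *With probability tending to one, the number of regular words $s$ with $|\mathcal D(s)|\le K_0$ has logarithm at most*
$$\log N+(h''+o(1))K+O\Big(\frac K\kappa\log\Big(2+\frac mK\Big)+\frac mL\Big),$$
*where the implied constant depends only on $h,\eta,b,q$.*

*Proof.* See Appendix D. ∎

Let $\mathcal A_m$ be the set of well-formed words whose $s$ is regular and has no banned letter after position $\ell$. By (13), the expected number of repeats under $Q'$ is at most $m^2(q-1)^{-k}\le N^{-\eta}m/L$. Hence $\Phi(Q')^m(\mathcal A_m)\ge1-N^{-\eta}$ for every $\tau$.

Given the run, the output of the encoder is independent of $\tau$. By Lemma 7, the probability that it lies in $\mathcal A_m$ and has $|\mathcal D(s)|>K_0$ is at most $2^{-d}$.

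For $c_0$ large, Lemma 8 and (9) show that, with probability tending to one, only $o(2^{B_m})$ well-formed outputs have $s$ regular and $|\mathcal D(s)|\le K_0$. Given the run and the seed, these outputs decode to $o(2^{B_m})$ messages, while $S$ is still uniform. Averaging over $\tau$ thus gives
$$\mathbb P[\widehat Y^m\in\mathcal A_m,\ \widehat S=S]\le2^{-d}+o(1).\tag{16}$$
We can therefore fix, for each large $m$, a table that satisfies both (16) and the conclusions of Lemma 6.

### D. Passing to a single cover

The stationary laws on $[q]^{\mathbb Z}$ form a compact metrizable convex set under convergence of finite marginals. The ergodic laws are its extreme points, so they form a countable intersection $\bigcap_j\mathcal O_j$ of open sets [12, Prop. 1.3].

Start from $Q_0$, with $\mathcal N_0$ the whole space. Given an admissible $Q_{j-1}$ in the interior of $\mathcal N_{j-1}$, Section V-C provides a length $m_j>m_{j-1}$, a set $\mathcal A_{m_j}$, and an admissible $Q_j$ in that interior, such that under $P=\Phi(Q_j)$,
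$$P^{m_j}(\mathcal A_{m_j})>1-1/j,\qquad\mathbb P[\widehat Y^{m_j}\in\mathcal A_{m_j},\ \widehat S=S]<2^{-d}+1/j.$$
Both probabilities depend continuously on a finite marginal. Choose a closed ball $\mathcal N_j\subset\mathcal N_{j-1}\cap\mathcal O_j$ around $Q_j$, of positive radius at most $1/j$, on which both inequalities hold.

The limit $Q$ of the $Q_j$ lies in every $\mathcal N_j$. It is therefore ergodic, and $P=\Phi(Q)$ satisfies (10). Each $H_i$ is continuous and $H=\inf_iH_i$ is upper semicontinuous, so (15) passes to the limit as a weak inequality. By (12), $\Delta_P(i)\le\Delta(i)$ for $i\ge2b$. Finally, (13) gives $\log(q-1)\le H(Q)\le\log q$, so $H(P)\in(h,h')$. ∎

## VI. A constructive and low-complexity coding scheme

When $N=m$ and $r=m-k$, the decoder can compute the type class from the output. The scheme then reduces to that of [3] with a growing order, and no extractor is needed.

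We use the following rescaling. Let $i$ and $v$ be independent and uniform on $[0,A-1]$ and $[0,A'-1]$. Then
$$i'=\lfloor(iA'+v)/A\rfloor\tag{17}$$
is uniform on $[0,A'-1]$. Moreover, $i=\lfloor i'A/A'\rfloor$ unless $v<A$, which has probability at most $A/A'$.

**Proposition 3.** *Let $N=m$, $0<R<h'$, and $k=\lfloor(\log m)/h'\rfloor$. There is a seedless code with payload $\lfloor mR\rfloor$ and expected running time polynomial in $m$ such that $\mathbb D(P^m\|\widehat P^m)\le m\Delta_P(k)$ for every cover, and $P_e\to0$ whenever $R<H(P)<h'$.*

*Proof.* Let $T$ be the order-$k$ class of $Y^m$. The encoder applies (17) to the message with $A'=|T|$ and outputs the element of $T$ with lexicographic rank $i'$. The output is uniform on $T$. This is (4) with $M=1$ and $\epsilon=1$, so the first inequality in (8) gives the divergence bound.

Fix $h\in(R,H(P))$. Apply Lemmas 2 and 3 with the list $T$ if $|T|\le2^{mh}$, and the empty list otherwise. They show that $|T|>2^{mh}$ with probability tending to one, so $P_e\to0$.

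The number of elements of $T$ with a given prefix is the size of a class of shorter words. Whittle's formula [13] expresses it through multinomial coefficients and a determinant of order at most $m$. Ranking and unranking by enumerative coding [14] therefore take polynomial time. ∎

For $N=m$, this scheme attains the capacity of Corollary 1 for every $H<\sigma$.

## VII. Concluding remarks

We have determined the capacity of universal covertness when the cover is learned from a sample and only the convergence rate of its conditional entropies is known. The sample provides $\log N$ bits at vanishing cost, and every further $H$ bits cost $\Delta(\log N/H)$ in divergence.

The formula concerns the worst cover with a given profile, and smaller parametric families may allow more. One quantitative question remains open. In the zero-capacity regime of Corollary 1, we only locate the exponent of the payload between $\gamma\sigma/H$ and $(1+\gamma)\sigma/(\sigma+H)$.

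## Appendix A. Proofs of the results of Section III

*Upper bounds.* Let $(B_m)$ be $\delta$-achievable at $H$, let $d>\delta$, and let $h<H<h'$ be close to $H$. Take $\epsilon<2^{-\delta}-2^{-d}$. If (10) held, then (1) would give $\limsup\mathbb D(P^m\|\widehat P^m)\ge-\log(2^{-d}+\epsilon)>\delta$. Hence
$$\text{(9) fails for all large }m.\tag{18}$$
The same argument, with $\mathcal A_m$ a typical set of a memoryless cover of entropy $H$, gives $\limsup B_m/m\le H$.

*Lower bounds.* We apply Proposition 1 with $R<h<H<h'<\bar h$, all close to $H$, and
$$k=\min\{\lfloor(\log N)/\bar h\rfloor,\ m-1\}.$$
If $N\ge2m$, then (3) holds for large $m$ and every $r\in[m-k]$.

*Theorem 1, achievability.* Let $\theta'=\min\{\theta(\bar h),1\}$ and $r=\min\{m-k,\lfloor\theta'm\rfloor+1\}$. We may assume $\rho+\theta'>0$. If $N<2m$ infinitely often, then $\rho=0$, so $r=\Omega(m)$ and (3) still holds. Moreover, $\limsup r\Delta(k)\le\delta$. This follows from the definition of $\theta$ when $r>1$, and from $\Delta(k)\to0$ when $r=1$. The rate tends to $R\min\{1,\rho/\bar h+\theta'\}$. Let $R$ and $\bar h$ tend to $H$.

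*Theorem 1, converse.* We may assume that $\rho$ and $\theta(H)$ are finite. Take $L=\lceil\log m\rceil$ and $h_0<h$ close to $H$, so that $\lambda(h_0)>0$. For large $m$, $\kappa\le(\log N)/h_0$. Along a subsequence, therefore, $K/m\le d/\lambda(h_0)+o(1)$ and the bracket in (9) is $o(m)$. By (18), an achievable rate is at most $\rho h'/h+h'd/\lambda(h_0)$. Let $d\downarrow\delta$, and then let $h_0,h,h'\to H$.

*Corollary 1.* Here $\rho=0$, $\lambda(h)=0$ for $h<\gamma\sigma$, and $\lambda(h)=\infty$ for $h>\gamma\sigma$. For the sublinear lower bound, take $r=\lceil m^{\beta'}\rceil$ with $\beta<\beta'<\gamma\sigma/\bar h$. For the upper bound, take $h\in(\gamma\sigma,H)$, $\beta_h=(1+\gamma)\sigma/(\sigma+h)$, and $L=\lceil m^{1-\beta_h}\rceil$. Both $K$ and $m/L$ are then $m^{\beta_h+o(1)}$.

*Corollary 2.* For the lower bound, take $r=\min\{m-k,\lceil\delta k^a\rceil\}$. For the upper bound, take $L=m$, so that $\kappa=\Theta(\log N)$ and the bracket in (9) is $O(K)$. The capacity formula follows from $\rho=0$ and $\lambda(h)=h^a/c$.

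*Corollary 3.* For the lower bound, take $r=1$ and use that $\Delta_P(k)\to0$ for every cover. For the upper bound, take $\Delta(k)=k^{-1/2}$ and $L=m$. The right side of (9) is then $(h'/h+o(1))\log N$.

*Theorem 2.* Choose a rate $R\in(\omega H_0,C_\delta(H))$, and set $g=\lceil|\mathcal X|\log(n+1)\rceil$ and $B'=\lfloor mR\rfloor-g$. Following [1], describe the type of $X^n$ with $g$ bits and mask them with $g$ additional seed bits. Given the type, the rank of $X^n$ in its type class is uniform. Apply (17) to this rank with $A'=2^{B'}$.

The resulting $\lfloor mR\rfloor$ bits are exactly uniform. With the seed, they determine $X^n$ with probability tending to one, because the type class has size at most $2^{n(H_0+o(1))}$ with probability tending to one. Theorem 1 now applies.

Conversely, let $R<\omega H(X)$. By the AEP and Lemma 1 with a suitable fixed seed, some function of $X^n$ is asymptotically uniform on $\{0,1\}^{\lfloor mR\rfloor}$. By maximal coupling, a uniform message can be mapped to a sequence with law exactly $p_X^{\otimes n}$, from which it is recovered with vanishing error. A code for $X^n$ thus achieves the rate $R$, so $R\le C_\delta(H)$. ∎

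## Appendix B. Proofs of Lemmas 2, 3, and 5

Write $H=H(P)$.

*Lemma 2.* Choose $\eta>0$ with $(1+\eta)(H+\eta)<h'$, and let $v=\lceil\eta k\rceil$. Consider the complete windows of length $k+v$ that start at $1,v+1,2v+1,\dots$. Their multiset, together with the first $k$ and the last $k+v$ symbols, determines $T$.

By the AEP, each window lies with probability $1-o(1)$ in a fixed set of size at most $2^{(k+v)(H+\eta)}=O(n^{1-c})$, for some $c>0$. Describe the counts of the words in this set, and list the other windows explicitly. The expected description length is
$$O(n^{1-c}\log n)+o(1)\frac nv(k+v)\log|\mathcal Y|+O(k)=o(n).\qquad∎$$

*Lemma 3.* Fix $h_1\in(h,H)$. Let $\mathcal A$ be the event that $Z\in\mathcal L(F)$ and $P^n(Z)\le2^{-nh_1}$. Under the product of the marginals of $Z$ and $F$, it has probability at most $2^{-n(h_1-h)}$. By (1),
$$\mathbb P[\mathcal A]\le\frac{I(Z;F)+1}{n(h_1-h)}\to0.$$
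The AEP completes the proof. ∎

*Lemma 5.* The complement of $\mathcal G_J$ has at most $2^{rh}$ elements. It is empty unless $rh>\alpha\Lambda$, so we may assume $r\to\infty$. By (6) and Lemma 2,
$$I(Z_J;J,F_J)\le H(Y^r)-rH+H(T_1)/M=o(r).$$
Lemma 3 gives $\mathbb P[Z_J\notin\mathcal G_J]\to0$.

The list $\mathcal L$ of words that are not rare has at most $2^{kh}$ elements, so $H(\mathcal L)=O(k2^{kh})$. It is empty unless $kh>\alpha\Lambda$, so we may assume $r=O(k)$. Then $M\ge2^{kh'-1}/r$ gives $H(\mathcal L)=o(M)$.

Split $[M]$ into residue classes modulo $k$. The contexts in one class $\mathcal C$ occupy disjoint positions, so their joint entropy is at least $|\mathcal C|kH$. Therefore
$$\sum_{j\in\mathcal C}I(C_j;\mathcal L)\le|\mathcal C|\big(H(Y^k)-kH\big)+H(\mathcal L).$$
Summing over the classes gives $I(C_J;J,\mathcal L)\le H(Y^k)-kH+kH(\mathcal L)/M=o(k)$. By Lemma 3, $C_J$ is rare with probability tending to one.

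Finally, $f=\mathbb P[Z_J\in\mathcal G_J|J,F_J]$ tends to one in probability. By (1) and (5), $\mathbb E[f\log(1/g_J)]=O(1)$. Markov's inequality gives $\mathbb P[g_J<2^{-\alpha\Lambda}]\to0$. If $\delta=0$, then (5) and Pinsker's inequality give $\mathbb E|f-g_J|\to0$. ∎

## Appendix C. Proof of Lemma 6

*Sparsity.* The de Bruijn graph on $[q]^\ell$ has at most $q^v$ simple cycles of length $v$. A given one has more than $\zeta v$ marked vertices with probability at most $2^vp^{\zeta v}$. For fixed $\zeta>0$, $\sum_{v\ge1}(2qp^\zeta)^v\to0$, so with probability tending to one there is no such cycle. Every walk decomposes into simple cycles and a simple path with at most $q^\ell$ vertices. The table is then $\zeta$-sparse.

*Concentration of $\pi$.* Let $\tilde\pi$ be the probability, given $\tau$, that the last context $V_{n-\ell+1}^n$ is marked. Then $|\pi-\tilde\pi|=o(1/N)=o(p)$. Set $\beta=(q-1)^{-\ell}\le n^{-1-\eta}$, so that $n\beta\to0$ and $\beta=o(p)$.

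Generate two runs, one after the other, independently given $\tau$. Number their contexts consecutively, and let $x,x'$ be the indices of their last contexts. Attach an independent table entry $\xi_i$ to each index $i$, and give each context the entry attached to its first occurrence. This produces the correct joint law, and (13) holds conditionally on all the $\xi_i$.

The last context of the first run is new with probability at least $1-n\beta$, independently of $\xi_x$. Hence $\mathbb E\tilde\pi\ge p(1-n\beta)$.

For the second moment, sum over the first occurrences $i,i'$ of the two last contexts. Both entries are marks with probability $p^2$ if $i\ne i'$, and $p$ if $i=i'$. If $i\ne x$, the last $\ell$ letters of the first run copy specified earlier letters, which costs a factor $\beta$. The same holds for the second run if $i'\ne x'$, and in particular if $i'=i$. Thus
$$\mathbb E\tilde\pi^2\le p^2(1+2n\beta)^2+p\beta(1+n\beta)=p^2(1+o(1)).$$
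By Chebyshev's inequality, $\pi/p\to1$ in probability.

*Convergence and admissibility.* Run the stationary chain $Q'$ and the chain $Q$ from a common past. They can be coupled to agree for $t$ steps except with probability $t\pi$. Since $\pi\to0$ and $Q$ forgets its past by (14), the finite marginals of $Q'$ converge to those of $Q$.

Let $\ell_0$ be the order of $Q$. The entropy $H_{\ell_0}(Q')$ is at most the cross-entropy of $Q'$ relative to the transition probabilities of $Q$. The transition laws differ only when $\tau$ bans a letter, and their divergence is then $\log\frac q{q-1}$. Hence
$$\Delta_{Q'}(\ell_0)\le\pi\log\frac q{q-1}<b\,\Delta(\kappa).$$
Since $b(\ell+1)\le\kappa$, this proves (15) for $\ell_0\le i<\ell$. For $i\ge\ell$, $\Delta_{Q'}(i)=0$. For each of the finitely many $i<\ell_0$,
$$\Delta_{Q'}(i)=H_i(Q')-H_{\ell_0}(Q')+\Delta_{Q'}(\ell_0)\to\Delta_Q(i),$$
so the strict inequality (15) persists. ∎

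## Appendix D. Proof of Lemma 8

Let $\Gamma$ be the directed graph whose vertices are the $k$-words of the run and whose edges are its $(k+1)$-words. A vertex is *branching* if its out-degree is at least two.

**Lemma 9.** *There is a constant $c_1=c_1(\eta)$ such that, with probability tending to one, at most $c_1$ branching vertices can be reached within $L$ steps from any one vertex of $\Gamma$.*

*Proof.* Consider a system of equalities between letters of the run, viewed as a graph on positions. Its *rank* is the number of edges in a spanning forest. In each component, every letter except the earliest is determined by the past. By (13), a system of rank $v$ holds with probability at most $(q-1)^{-v}$.

Write $w_x=V_{x-k+1}^x$. A *match* is a pair $(x,y)$ with $x\ne y$ and $w_x=w_y$. A *fork* is a match with $x,y<n$ and $V_{x+1}\ne V_{y+1}$.

*Step 1: clusters are small.* A *cluster of size $v$* consists of a position $x_0$ and matches $(x_1,y_1),\dots,(x_v,y_v)$ with the following property. With $A_i=\{x_0,x_1,y_1,\dots,x_i,y_i\}$, the position $x_i$ is within distance $L+k$ of $A_{i-1}$, and at least one of $x_i,y_i$ is at distance at least $k$ from $A_{i-1}$.

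Each match raises the rank by $k$. Indeed, the window of its distant endpoint is disjoint from all earlier windows. Add the $k$ new equalities in the order that moves through this window away from the other endpoint. Each then involves a position not used before.

The expected number of clusters of size $v$ is therefore at most
$$n\big[(2v+1)(2L+2k+1)\,n\,(q-1)^{-k}\big]^v\le n\big[O(kn^{-\eta})\big]^v.$$
Since $k=O(\log n)$, this tends to zero for $v=\lceil2/\eta\rceil$. Assume that there is no cluster of this size.

*Step 2: forks are separated.* The probability that $V_i=V_{i+e}$ for some $e\in[k]$ and at least $(1-\eta/4)k$ consecutive values of $i$ is at most $nk(q-1)^{-(1-\eta/4)k}\to0$. Assume that there is no such stretch.

Suppose that distinct forks $(x,y)$ and $(x',y')$, with $x\le x'$, differ by at most $\eta k/4$ in each coordinate. If $y'-x'=y-x$, then $x+1$ lies in the window of $x'$. This forces $V_{x+1}=V_{y+1}$, a contradiction. Otherwise, $V_{i+y-x}=V_i=V_{i+y'-x'}$ for all $i$ common to the windows of $x$ and $x'$, which gives an excluded stretch.

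*Step 3: reachable vertices stay near a cluster.* Given $x_0$, take a maximal cluster that starts at $x_0$, with position set $A$ of size $O(1/\eta)$. By maximality, every match with an endpoint within distance $L+k$ of $A$ has both endpoints at distance less than $k$ from $A$.

We claim that all occurrences of a vertex reached from $w_{x_0}$ in $i\le L$ steps are at distance less than $k+i$ from $A$. For $i=0$, every other occurrence forms a match with $x_0$. For the induction, an edge leads from some occurrence $x$ of the current vertex to $w_{x+1}$. Every other occurrence of that word forms a match with $x+1$, which proves the claim.

Each reachable branching vertex thus gives a fork with both coordinates within distance $k$ of $A$. By Step 2, there are at most $|A|^2(8/\eta+1)^2$ such forks. ∎

Assume the conclusion of Lemma 9. Let $s$ be regular with $|\mathcal D(s)|\le K_0$, and set $\nu=K_0/(\ell-k)$. Since $\mu>\ell+K_0$, there is a smallest $t_0\in[\ell+1,\mu]\setminus\mathcal D(s)$. Given the run, $s$ is determined by the following data.

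1. *The set $\mathcal D(s)$.* Give the lengths of its at most two boundary intervals and the endpoints of its at most $\nu$ other intervals. This takes $O(\log K_0+\nu\log(e\mu/\nu))$ bits.
2. *The letters before position $t_0-\ell$, and those at positions of $\mathcal D(s)$ after $t_0$.* There are exactly $|\mathcal D(s)|$ of them, which takes at most $K_0\log q$ bits.
3. *The $k$-word starting at $t_0-\ell$.* It occurs in the run, so $\log n$ bits suffice.
4. *Those remaining letters whose preceding $k$-word is branching.* Every remaining letter follows an edge of $\Gamma$, so the other remaining letters are determined.

The remaining positions form at most $\nu+1$ intervals. Cut them into at most $\mu/L+\nu+1$ walks of at most $L$ steps. Each walk meets at most $c_1$ distinct branching vertices. Since $s$ is regular, there are at most $m/L$ repeated visits in total. Item 4 therefore takes $O(m/L+\nu)$ bits.

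The total is at most
$$\log n+K_0\log q+O\big(\log K_0+\nu\log(e\mu/\nu)+m/L\big).$$
Here $K_0\log q=h''K+O(m/L)$. Since $\ell-k=\Theta(\kappa)$ and $\log m=O(\kappa)$,
$$\nu\log\frac{e\mu}\nu=O\Big(\frac K\kappa\log\Big(2+\frac mK\Big)+\frac{K\log\kappa}\kappa+\frac mL\Big).$$
As $\kappa\to\infty$ and $K_0\to\infty$, Lemma 8 follows. ∎
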